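\documentclass[a4paper,10pt]{amsart}
\usepackage[top=80pt,bottom=65pt,left=70pt,right=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\zell}{\Z/\ell\Z}
\newcommand{\muell}{\mu_{\ell}}
\newcommand{\modl}{\pmod{\ell}}

\begin{document}

\title[Rational torsion on Jacobians of Shimura curves]{A short proof of Yoo's theorem on rational torsion points on Jacobians of Shimura curves}
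\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J^{pq}$ be the Jacobian of the Shimura curve of discriminant $pq$, and let $\ell$ be an odd prime. Yoo gave conditions on $p$ and $q$ under which $J^{pq}$ has no rational point of order $\ell$. We give a simpler proof of his theorem, including the cases $\ell=3$ and $\ell\mid pq$. Under his conditions such a point must lie in the toric part of $J^{pq}[\ell]$ at both $p$ and $q$, and this quickly leads to a contradiction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix two different primes $p$ and $q$. Confirming a conjecture of Ogg, Mazur \cite{M77} showed that the difference of the two cusps generates the torsion subgroup of $J_0(p)(\Q)$. (For modular Jacobians of arbitrary level, see the recent preprint \cite{NNWZZ}.) The Shimura curve $\cX^{pq}$ over $\Q$, attached to a maximal order in the quaternion algebra of discriminant $pq$, has no cusps. So one expects little rational torsion on its Jacobian $J^{pq}$. In this direction Yoo proved the following \cite[Theorem 1.2]{Yoo15}.

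\begin{thm}[Yoo]\label{thm:main}
Suppose that $J^{pq}(\Q)$ contains a point of odd prime order $\ell$. If $\ell=3$, then $3$ divides $(p-1)(q-1)$. If $\ell\geq 5$, then at least one of the following is true:
\begin{itemize}
\item $p\equiv q\equiv 1\modl$;
\item $p\equiv 1\modl$ and $q^{(p-1)/\ell}\equiv 1\pmod p$;
\item $q\equiv 1\modl$ and $p^{(q-1)/\ell}\equiv 1\pmod q$.
\end{itemize}
\end{thm}

Yoo's proof, the only one we know of, has two parts. The first decides which of four Eisenstein ideals of level $pq$ are new maximal ideals. It rests on formulas for their indices, and on a level-raising criterion of Ribet that uses the saturation of the Hecke ring \cite{Yoo14}. The second part determines the Galois module $J^{pq}[\m]$ for the ideals $\m$ that survive. It uses the dimension of $J_0(pq)[\m]$, the component groups of $J_0(pq)$ and the Gorenstein property. The cases $\ell=3$ and $\ell\mid pq$ need further arguments.

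We avoid all of these results by following the rational point $P$ itself. Suppose that the conclusion of the theorem fails. A computation on the supersingular isogeny graph shows that $P$ has trivial image in the component groups at $p$ and at $q$. Thus $P$ lies in the toric part at both primes, which forces
$$
U_pP=pP,\qquad U_qP=qP,\qquad p^2\equiv q^2\equiv 1\modl.
$$
The case $p\equiv q\equiv 1$ is excluded by hypothesis, and the case $p\equiv q\equiv -1$ by Kummer theory. If $p\equiv 1$ and $q\equiv -1$, then $P$ spans its Hecke eigenspace in the toric part at $p$. But that eigenspace contains a copy of $\muell$. What we quote is classical: Mazur's theorems in prime level, the description of the bad fibres of $J_0(pq)$ and $J^{pq}$, the Shimura covering, and general facts on Galois representations, group schemes and curves.

The individual tools have precedents. For $\ell\geq5$ prime to $pq$, the computation in Propositions \ref{prop:brandt} and \ref{prop:comp} is essentially one that Ribet used to raise the level \cite[\S\S3--4]{Yoo14}. Our direct derivation is in the spirit of \cite{JL86,Pa16}. Proposition \ref{prop:mult} is a step in Yoo's proof, and we prove it by an argument of Mazur. The use of the Skorobogatov subgroup is also taken from Ribet and Yoo \cite[\S4]{Yoo15}. Our contribution is the reduction described above, after which these few tools suffice. We do not recover Yoo's maximality criteria or his description of $J^{pq}[\m]$.

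In \S\ref{sec:eis}, we collect what we need about Eisenstein ideals. In \S\ref{sec:red}, we show that Eisenstein points of $J^{pq}(\Q_p)$ are toric. In \S\ref{sec:toric}, we study the one eigenspace that remains. Theorem \ref{thm:main} is deduced in \S\ref{sec:proof}.

\subsection{Notation}
Throughout, $\ell$ is an odd prime, $r$ denotes a prime, and $J:=J^{pq}$. We write $\chi$ for the mod $\ell$ cyclotomic character and $D_r$ for a decomposition group at $r$. The failure of the conclusion of Theorem \ref{thm:main} is the following condition, which is symmetric in $p$ and $q$.
\begin{itemize}
\item[$(*)$] If one of $p,q$ is congruent to $1$ modulo $\ell$, then $\ell\geq5$, and the other is neither congruent to $1$ modulo $\ell$ nor an $\ell$-th power modulo the first.
\end{itemize}

Hecke operators act on Jacobians by Picard functoriality, and we write $U_r$ for $T_r$ when $r$ divides the level or the discriminant. On $J$, the operators $U_p$ and $U_q$ are the Atkin--Lehner involutions. There is a Hecke-equivariant $\Q$-isogeny between $J$ and the new quotient of $J_0(pq)$ (see \cite{R80} and \cite[\S4]{R90}).

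Put $\eta_r:=T_r-r-1$. Let $\cH$ be the polynomial ring $\Z_\ell[T_r : r\nmid pq]$, and let
$$
\fa:=(\ell,\ \eta_r : r\nmid pq)\subset\cH.
$$
If an $\cH$-module $A$ is finitely generated over $\Z_\ell$, then its localization $A_\fa$ is the direct summand on which $\fa$ is topologically nilpotent.

For any $r$, a finite flat group scheme of order $\ell$ over $\Z_r$ is determined by its generic fibre, because $\ell$ is odd \cite{TO70}. We use this for $\zell$ and $\muell$.

\section{Eisenstein ideals}\label{sec:eis}
\subsection{Signs of Eisenstein newforms}
The following statement goes back to Ribet (see \cite[Theorem 1.2(1) and \S2.3]{Yoo14}). We prove it for every odd $\ell$ with Kummer classes, a familiar device in this subject (cf. \cite{CE05,WWE}).

\begin{lem}\label{lem:sign}
Let $f=\sum a_ne^{2\pi inz}$ be a newform of weight $2$ on $\Gamma_0(N)$ with $N$ square-free, and let $\lambda\mid\ell$ be a prime of its coefficient field. If $a_r\equiv r+1\pmod\lambda$ for almost all $r$, then $a_r=1$ for some $r\mid N$.
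\end{lem}
\begin{proof}
Suppose not. Then $a_r=-1$ for all $r\mid N$. Let $k$ be the residue field of $\lambda$. The $\lambda$-adic representation of $f$ is irreducible, and its reduction has semisimplification $\chi\oplus1$. By Ribet's lemma \cite[Proposition 2.1]{R76}, some stable lattice reduces to a non-split extension
$$
0\to k(\chi)\to V\to k\to0.
$$
Its class $\kappa$ lies in $H^1(\Q,k(\chi))=\Q^\times\otimes k$. As $\ell$ is odd, the valuations $v_r$ identify this group with $\bigoplus_r k$. We get a contradiction by showing that $v_r(\kappa)=0$ for every $r$.

Let $r\nmid N$. For an $\F_\ell$-linear form $\varphi:k\to\F_\ell$, the class $\varphi(\kappa)$ defines an extension of $\zell$ by $\muell$. This extension is a subquotient of $V$, hence of $J_0(N)[\ell^n]$ for some $n$. By Zariski closure it prolongs to an extension of $\zell$ by $\muell$ over $\Z_r$. So locally $\varphi(\kappa)$ comes from $H^1_{\mathrm{fppf}}(\Z_r,\muell)=\Z_r^\times\otimes\F_\ell$. Since $\varphi$ is arbitrary, $v_r(\kappa)=0$.

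Let $r\mid N$, and let $\psi$ be the unramified quadratic character of $D_r$. Since $a_r=-1$, the space $V$ has a $D_r$-stable line with character $\chi\psi$ and quotient $\psi$, even if $r=\ell$ \cite[Theorem 3.1]{DDT}. Thus $\{\chi\psi,\psi\}=\{\chi,1\}$ on $D_r$, and so $\chi=\psi\neq1$ on $D_r$. The line is therefore a $D_r$-stable complement to $k(\chi)$. Hence $\kappa$ is trivial on $D_r$, and $v_r(\kappa)=0$.
\end{proof}

\subsection{Prime level}
Let $\T$ be the Hecke ring of $J_0(q)$ tensored with $\Z_\ell$. Put $I:=(U_q-1,\ \eta_r: r\neq q)\subset\T$ and $\fP:=(\ell,I)$. We use two theorems of Mazur \cite[II.9.7, II.16.1 and II.18.10]{M77}.
\begin{itemize}
\item[(M1)] $\T/I\simeq\Z_\ell/n\Z_\ell$, where $n$ is the numerator of $(q-1)/12$.
\item[(M2)] Suppose that $\ell\mid n$, that $p\not\equiv1\modl$, and that $p$ is not an $\ell$-th power modulo $q$. Then $\eta_p$ generates $I\T_\fP$. (The case $p=\ell$ is allowed.)
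\end{itemize}

\begin{cor}\label{cor:prime}
If a maximal ideal of $\T$ contains $\eta_r$ for all $r\neq q$, then it equals $\fP$, and $q\equiv1\modl$.
\end{cor}
\begin{proof}
The ideal comes from a newform of level $q$, so it contains $U_q-1$ by Lemma \ref{lem:sign}. Now apply (M1).
\end{proof}

\subsection{The supersingular module}\label{sec:ss}
Let $\cV$ be the set of isomorphism classes of supersingular elliptic curves $E$ over $\overline{\F}_q$. Let $\cE$ be the set of isomorphism classes of pairs $e=(E,H)$, where $E$ is such a curve and $H\subset E$ is a subgroup of order $p$. Put
$$
o(e):=E,\qquad t(e):=E/H,\qquad \bar e:=(E/H,\,E[p]/H).
$$
For $x$ in $\cV$ or $\cE$, put $w(x):=\frac12\#\mathrm{Aut}(x)$. This integer divides $12$, and $w(\bar e)=w(e)$. Let $M$ and $C$ be the free $\Z_\ell$-modules on $\cV$ and $\cE$, with the diagonal pairings given by $\langle x,x\rangle=w(x)$. Let $M^0\subset M$ and $L\subset C$ be the submodules of degree $0$.

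We recall some standard facts (see \cite{Gr87} and \cite[\S3]{R90}). Summing over $r$-isogenies defines self-adjoint operators $T_r$ on $M$ for $r\neq q$, and on $C$ for $r\nmid pq$. The latter commute with $o$, $t$ and $e\mapsto\bar e$. The module $M^0$ is a $\T$-module, and $M^0\otimes\Q$ is free of rank one over $\T\otimes\Q$. The graph $(\cV,\cE)$ is connected, so the kernel of its Laplacian $-\eta_p$ on $M\otimes\Q$ is the line spanned by $u:=\sum_v v/w(v)$. Finally, $\deg u=(q-1)/12$ by Eichler's mass formula.

\begin{prop}\label{prop:brandt}
Assume $(*)$. Then $(M^0/\eta_pM)_\fa=0$.
\end{prop}
\begin{proof}
The module $M^0/\eta_pM$ is a quotient of $A:=M^0/\eta_pM^0$, which is a $\T$-module killed by $\eta_p$. By Corollary \ref{cor:prime}, either $A_\fa=0$ and we are done, or $q\equiv1\modl$ and $A_\fa=A_\fP$. In the second case, $(*)$ shows that $\ell\geq5$ and that (M2) applies. Since $M^0_\fP$ and $\T_\fP$ are lattices in isomorphic $\T\otimes\Q$-modules, $\eta_p$ has the same determinant on both. Hence
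$$
\#A_\fa=\#(\T_\fP/\eta_p\T_\fP)=\#(\T/I)=\#(\Z_\ell/(q-1)\Z_\ell).
$$
As $\ell\geq5$, the vector $u$ is primitive in $M$. So $A$ has the submodule
$$
\eta_pM/\eta_pM^0\simeq M/(M^0+\Z_\ell u)\simeq\Z_\ell/(q-1)\Z_\ell.
$$
It is killed by every $\eta_r$, so it lies in $A_\fa$. Having the same order, it equals $A_\fa$.
\end{proof}

\section{The reduction of $J^{pq}$ at $p$}\label{sec:red}
Let $Y:=\ker(o)\cap\ker(t)\subset L$, and let $\tau$ be the isometric involution $e\mapsto-\bar e$ of $C$. We use the standard description of the bad fibres. Character groups and component groups are tensored with $\Z_\ell$.
\begin{itemize}
\item[(R1)] The character group of $J_0(pq)$ at $q$ is $L$, and Frobenius acts on it as $U_q$. If $\ell\neq q$, then $\Hom(L,\muell)$ embeds in $J_0(pq)[\ell]$, compatibly with $D_q$ and the Hecke operators \cite[\S\S2--3]{R90}.
\item[(R2)] By the theorem of Cerednik and Drinfeld, $J$ has purely toric reduction at $p$. Its character group is isomorphic to $Y$, compatibly with all Hecke operators, and the monodromy pairing is $\langle\,,\rangle$ \cite[Theorem 4.1]{R90}. Both $U_p$ and the Frobenius at $p$ act on $Y$ as $\tau$ (see \cite{JL86} and \cite[\S4]{R90}).
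\item[(R3)] Consequently \cite[\S\S5, 11]{Gro72}, the component group $\Phi_p$ of $J$ at $p$ is the cokernel of the map $Y\to\Hom(Y,\Z_\ell)$ given by the pairing. A point of $J(\Q_p)[\ell]$ with trivial image in $\Phi_p$ lies in the \emph{toric part} $\Hom(Y,\muell)\subset J[\ell]$. These identifications respect $D_p$ and the Hecke operators, and they also hold for $\ell=p$.
\end{itemize}
A superscript $+$ denotes the $\tau$-invariants. Thus $\Phi_p^+$ is the subgroup of $\Phi_p$ fixed by Frobenius.

\begin{prop}\label{prop:comp}
Assume $(*)$. Then the $\cH$-module $\Phi_p^+$ is a quotient of $M^0/\eta_pM$.
\end{prop}
\begin{proof}
The module $C^+$ has an orthogonal basis consisting of one vector $e-\bar e$ for each pair $\{e,\bar e\}$ with $e\neq\bar e$. This vector has norm $2w(e)$, which we claim is a unit. The claim is clear for $\ell\geq5$. Let $\ell=3$, and suppose that $e=(E,H)$ has an automorphism $\zeta$ of order $3$. Then $\zeta$ acts on $H$ by a root of $x^2+x+1$ in $\F_p$. Since $p\not\equiv1\pmod3$, this forces $p=3$ and $H=\ker(\zeta-1)$. The dual of $\zeta-1$ is $-\zeta^2(\zeta-1)$, which has the same kernel. So $e=\bar e$, and the claim follows.

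The pairing on $C^+$ is therefore perfect. On $C^+$ we have $t=-o$, and $o(e-\bar e)=o(e)-t(e)$. As the graph is connected, we get an exact sequence of free $\Z_\ell$-modules
$$
0\to Y^+\to C^+\xrightarrow{\ o\ }M^0\to0.
$$
Hence $c\mapsto\langle c,\cdot\rangle$ maps $C^+$ onto $\Hom(Y^+,\Z_\ell)$. Dividing by $Y^+$ gives an $\cH$-linear surjection $M^0\to\Phi_p^+$.

It remains to see that this map kills $\eta_pv$ for each $v=E\in\cV$. Put
$$
c_v:=\sum_{H\subset E}(E,H)=\sum_{o(e)=v}\frac{w(v)}{w(e)}\,e.
$$
For $y\in C$, the number $\langle c_v,y\rangle$ is $w(v)$ times the coefficient of $v$ in $o(y)$. So $c_v+\tau c_v\in C^+$ is orthogonal to $Y^+$. Its image under $o$ is $(p+1)v-T_pv=-\eta_pv$, as required.
\end{proof}

\begin{thm}\label{thm:toric}
Assume $(*)$. Then every $x\in J(\Q_p)[\fa]$ lies in $\Hom(Y,\muell)$ and satisfies $U_px=px$.
\end{thm}
\begin{proof}
The image of $x$ in $\Phi_p$ lies in $\Phi_p^+[\fa]$, which is zero by Propositions \ref{prop:brandt} and \ref{prop:comp}. So $x\in\Hom(Y,\muell)$ by (R3). If $\ell=p$, then inertia acts on this group by the non-trivial character $\chi$, and so $x=0$. If $\ell\neq p$, then Frobenius acts on it as $pU_p$. Thus $x=pU_px$, and we apply the involution $U_p$.
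\end{proof}

\section{The toric part of $J^{pq}[\m]$}\label{sec:toric}
In this section we assume that $\ell\geq5$, $\ell\neq p$ and $q\equiv-1\modl$. We put
$$
\m:=(\fa,\ U_p-1,\ U_q+1)\subset\cH[U_p,U_q].
$$

\subsection{Multiplicity one for the character group}
The argument below follows \cite[\S II.14]{M77}.

\begin{prop}\label{prop:mult}
The $\F_\ell$-vector space $Y/\m Y$ has dimension at most $1$.
\end{prop}
\begin{proof}
A maximal ideal of $\T$ above $\fa$ has residual representation $\chi\oplus1$, so it also contains $\eta_p$ because $p\neq\ell$. By Corollary \ref{cor:prime} there is no such ideal, and hence $M^0_\fa=0$. Since $(o,t)$ embeds $L/Y$ in $M^0\oplus M^0$, we get $Y_\fa=L_\fa$ and $Y/\m Y\simeq L/\m L$.

Let $W:=J_0(pq)[\m]$. By the Eichler--Shimura relation and Chebotarev's theorem, $(\sigma-1)(\sigma-\chi(\sigma))$ kills $W$ for every $\sigma\in\mathrm{Gal}(\overline\Q/\Q)$. So $W\oplus\Hom(W,\muell)$ has the same characteristic polynomials as $(\zell\oplus\muell)^{\dim W}$. By the Brauer--Nesbitt theorem, each Jordan--H\"older factor of $W$ is $\zell$ or $\muell$. Let $d$ be the number of factors $\zell$.

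A Frobenius element at $q$ acts as $-1$ on $\muell$. By (R1), it acts as $qU_q=1$ on $\Hom(L/\m L,\muell)\subset W$. Hence $\dim L/\m L\leq d$, and it remains to show that $d\leq1$.

The variety $J_0(pq)$ extends to an abelian scheme over $\Z_\ell$. The Zariski closure of $W$ in it is killed by $\m$, and is a successive extension of $d$ copies of $\zell$ and some copies of $\muell$. So $J_0(pq)(\overline\F_\ell)[\m]$ has dimension at least $d$. The map $[D]\mapsto dg/g$, where $\mathrm{div}(g)=\ell D$, gives the Hecke-equivariant injection of Cartier and Serre
$$
J_0(pq)(\overline\F_\ell)[\ell]\otimes_{\F_\ell}\overline\F_\ell\hookrightarrow H^0(X_0(pq)_{\overline\F_\ell},\Omega^1)
$$
(see \cite[Proposition 10]{Se58} and \cite[II.14.7]{M77}). Every $T_n$ acts as a scalar on the differentials $\omega$ killed by $\m$, and their Fourier coefficients satisfy $a_n(\omega)=a_1(T_n\omega)$. So such an $\omega$ is determined by $a_1(\omega)$. Therefore $d\leq1$.
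\end{proof}

\subsection{The Skorobogatov subgroup}
The following is known (see \cite{Sk05} and \cite[Appendix C]{Yoo14}). We include the short computation of the Hecke action.

\begin{prop}\label{prop:skoro}
There is a Galois submodule $S\subset J[\m]$ isomorphic to $\muell$.
\end{prop}
\begin{proof}
Let $\cO$ be the maximal order defining $\cX^{pq}$ and $\Gamma$ its group of elements of norm $1$, so that $\cX^{pq}(\mathbb{C})$ is the quotient of the upper half plane by $\Gamma$. Let $\fq\subset\cO$ be the two-sided prime above $q$; then $\cO/\fq\simeq\F_{q^2}$. Composing reduction with a surjection $\F_{q^2}^\times\to\zell$, we get a map $s:\cO\smallsetminus\fq\to\zell$ with $s(xy)=s(x)+s(y)$.

By strong approximation, the image of $\Gamma$ in $\F_{q^2}^\times$ is the subgroup of norm $1$. Its index $q-1$ is prime to $\ell$, so $s$ is non-zero on $\Gamma$. The elements of $\Gamma$ with a fixed point have order dividing $12$, so $s$ kills them. Thus $s$ defines a non-zero class in $H^1(\cX^{pq}(\mathbb{C}),\zell)$. The corresponding cover is the subcover of degree $\ell$ of the Shimura covering at $q$. It is defined over $\Q$ together with its deck transformations \cite{Sk05}, so the class $s$ is Galois-invariant. Hence
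$$
S:=s\otimes\muell\subset H^1(\cX^{pq}_{\overline\Q},\muell)=J[\ell]
$$
is isomorphic to $\muell$.

Write the set of elements of $\cO$ of norm $r$ as $\bigsqcup_i\Gamma\alpha_i$. There are $r+1$ cosets if $r\nmid pq$, and one coset otherwise. For $\gamma\in\Gamma$ we have $(T_rs)(\gamma)=\sum_is(\gamma_i)$, where $\alpha_i\gamma=\gamma_i\alpha_{\pi(i)}$ with $\gamma_i\in\Gamma$ and $\pi$ a permutation. If $r\neq q$, we apply $s$ to these equations and add them. This gives $T_rs=(r+1)s$ for $r\nmid pq$, and $U_ps=s$. If $r=q$, then conjugation by $\alpha_1$ induces $x\mapsto x^q$ on $\cO/\fq$, so $U_qs=qs=-s$. Therefore $\m$ kills $S$.
\end{proof}

\section{Non-existence of rational points of order $\ell$}\label{sec:proof}
The following is a restatement of Theorem \ref{thm:main}.

\begin{thm}
If $(*)$ holds, then $J(\Q)[\ell]=0$.
\end{thm}
\begin{proof}
Suppose that $P\in J(\Q)$ has order $\ell$. For $r\nmid pq$, the Eichler--Shimura relation shows that $\eta_r$ kills $J(\F_r)$. Reduction modulo $r$ is injective on $J(\Q)[\ell]$, even for $r=\ell$, because $\ell$ is odd. So $\fa$ kills $P$. Applying Theorem \ref{thm:toric} at $p$, and by symmetry at $q$, we get
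$$
U_pP=pP\quad\text{and}\quad U_qP=qP.
$$
As $U_p$ and $U_q$ are involutions, each of $p$ and $q$ is congruent to $\pm1$ modulo $\ell$.

By $(*)$, they are not both congruent to $1$. If both are congruent to $-1$, then the eigenvalues of $P$ come from a newform of level $pq$ with $a_p=a_q=-1$. This contradicts Lemma \ref{lem:sign}.

So we may assume that $p\equiv1$ and $q\equiv-1\modl$. Then $\ell\geq5$ by $(*)$, the results of \S\ref{sec:toric} apply, and $\m$ kills $P$. Since $\Q_p$ contains the $\ell$-th roots of unity, the group $S$ of Proposition \ref{prop:skoro} lies in $J(\Q_p)$. By Theorem \ref{thm:toric}, both $P$ and $S$ lie in $\Hom(Y/\m Y,\muell)$, which has order at most $\ell$ by Proposition \ref{prop:mult}. Hence $P$ generates $S\simeq\muell$. This is impossible, because $\muell(\Q)$ is trivial.
\end{proof}

\end{document}
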